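# Any n-manifold 1-dominates at most finitely many aspherical geometric n-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou proved that a closed 3-manifold admits degree one maps onto only finitely many geometric 3-manifolds. We prove the corresponding statement for aspherical geometric targets in every dimension and for every fixed nonzero degree. We also show that "geometric" cannot be omitted in higher dimensions.

## 1. Introduction

A closed orientable manifold $M$ *$d$-dominates* $N$ if there is a map $M\to N$ of degree $\pm d$. A closed manifold is *geometric* if it has a locally homogeneous Riemannian metric.

**Previous results.** Rong asked whether a closed 3-manifold 1-dominates only finitely many 3-manifolds (Problem 3.100 of Kirby's list). Wang and Zhou [WZ] proved this for Sol targets and for Seifert targets with infinite fundamental group. With [So] and [HWZ], this settled the geometric case. After further work, notably [BRW], Liu [Li] proved that a closed 3-manifold $d$-dominates only finitely many 3-manifolds, for every $d\ne0$.

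In higher dimensions, finiteness is known for flat targets, by Bieberbach's theorem. For irreducible locally symmetric targets of noncompact type it follows from [CF, LS, Bu] and H.-C. Wang's finiteness theorem. Su, Wang and Wang [SWW] ask when Liu's theorem persists in dimension four, and prove its degree one case for targets with finite abelian fundamental group. Maps between the four-dimensional geometries are studied in [Ne].

**Theorem A.** *For all $n,d\ge1$, a closed orientable $n$-manifold $M$ $d$-dominates only finitely many closed orientable aspherical geometric $n$-manifolds $N$, up to diffeomorphism.*

*More generally, let $M$ be a finite connected simplicial complex and $\alpha\in H_n(M;\mathbb Z)$. Then only finitely many such $N$ admit a map $f:M\to N$ with $f_*\alpha=d[N]$.*

The model geometry is not fixed. The targets include all infra-solvmanifolds, all locally symmetric manifolds of noncompact type, and all mixed types. Apart from the two orientable $S^2\times\mathbb R$-manifolds, the main theorem of [WZ] is the case $n=3$, $d=1$. To my knowledge Theorem A is new for every $n\ge4$, and in arbitrary dimension it is new even for nilmanifolds. The degree must be fixed, as Nil 3-manifolds show.

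Integral cycles with a bounded number of simplices are parametrized by finitely many complexes. Hence:

**Corollary.** *In each dimension, only finitely many closed orientable aspherical geometric manifolds have integral simplicial volume below a given bound.*

Unlike the theorem of Wang and Zhou, Liu's theorem does not extend to aspherical targets in all dimensions.

**Theorem B.** *Some $T^6$-bundle over the surface of genus 3 1-dominates infinitely many homotopy types of $T^6$-bundles over the surface of genus 2.*

**Method.** We encode the targets as integer points of an algebraic variety. Poincaré duality shows that integral tangent vectors at these points give integrally trivial deformations, up to the factor $d$ (§§4–5). This forces the points into finitely many arithmetic orbits (§2), and an orbit determines $\pi_1N$ up to finite ambiguity (§6).

**Conventions.** In §§2–6 we consider a sequence $f_j:M\to N_j$ as in Theorem A, and a nonprincipal ultrafilter on the indices. "Almost all $j$" refers to this ultrafilter. We usually omit $j$. An object is *fixed* if it is the same for almost all $j$, and *bounded* means bounded independently of $j$ for almost all $j$.

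An object with finitely many possibilities is fixed. In particular, a subgroup of bounded index in a fixed finitely generated group is fixed. The main task is to show that $\pi_1N_j$ is fixed up to isomorphism.

## 2. An arithmetic lemma

Let $R$ be a finitely generated subring of the ultrapower of $\mathbb Z$. For almost all $j$, evaluation at $j$ defines a homomorphism $x_j:R\to\mathbb Z$. The variety $Y=\operatorname{Spec}(R\otimes\mathbb Q)$ is geometrically irreducible, and each nonempty open subset contains almost all $x_j$.

A *$j$-derivation* is an additive map $\partial:R\to\mathbb Z$ with $\partial(ab)=x_j(a)\partial b+x_j(b)\partial a$. The $j$-derivations span $T_{x_j}Y$.

**Lemma 2.1.** *Let a product $\mathbf L$ of general linear groups act linearly, over $\mathbb Z$, on $\mathbb A^l$. Let $v=(v_j)\in R^l$. Suppose that*
$$d\,\partial v\in \operatorname{Lie}(\mathbf L)_{\mathbb Z}\cdot v_j$$
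*for almost all $j$ and all $j$-derivations $\partial$. Then the $\mathbf L(\mathbb Z)$-orbit of $v_j$ is fixed.*

*Proof. Step 1: one algebraic orbit.* The map $\mathbf L\times Y\to\mathbb A^l$, $(g,y)\mapsto gv(y)$, has its generic rank at almost all $(1,x_j)$. By hypothesis this rank is $\dim\mathbf Lv_j$. So $\mathbf Lv_j$ is the unique open orbit $O$ in the closure of the image.

*Step 2: bounded contact with the boundary.* Let $h_1,\dots,h_r$ generate the ideal of integer polynomials vanishing on $\overline O\setminus O$. Put $m_j=\gcd_i h_i(v_j)\neq0$. This ideal is stable under $\operatorname{Lie}(\mathbf L)_{\mathbb Z}$, so
$$m_j\mid d\,\partial(h_i(v))\quad\text{for every $j$-derivation }\partial.\tag{1}$$

By Hironaka's theorem, there is a projective resolution of $Y$ on which $\mathfrak a=(h_i(v))$ is locally generated by a monomial $y_1^{a_1}\cdots y_k^{a_k}$ in local coordinates. Take its closure in a projective space over $R$, and cover this by finitely many affine schemes $\operatorname{Spec}B$.

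Let $\mathfrak b\subset B$ be generated by the $h_i(v)$ and their images under derivations of $B$. Locally over $\mathbb Q$, it contains the monomial divided by $y_i$ whenever $a_i>0$. Hence $\mathfrak a^{e-1}\subset\mathfrak b^e$ over $\mathbb Q$ for large $e$. Clearing denominators gives $c\,\mathfrak a^{e-1}\subset\mathfrak b^e$ in every $B$, for some integer $c\ge1$.

By properness, almost every $x_j$ lifts to a $\mathbb Z$-point of the model. For a prime $p$, the resulting $\mathbb Z_{(p)}$-point lies in some $\operatorname{Spec}B$. A derivation of $B$, evaluated at this point and multiplied by an integer prime to $p$, restricts to a $j$-derivation. Thus (1) gives
$$\operatorname{ord}_pc+(e-1)\operatorname{ord}_pm_j\ \ge\ e(\operatorname{ord}_pm_j-\operatorname{ord}_pd).$$
Therefore $m_j\mid cd^e$.

*Step 3: finitely many integral orbits.* Choose $v_0\in O(\mathbb Q)$, with stabilizer $\mathbf B$. Take a multiple $s$ of $cd$ such that, over $\mathbb Z[1/s]$, the orbit map is smooth and surjective onto $\overline O\setminus\{h_1=\dots=h_r=0\}$.

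By Step 2, the transporter from $v_0$ to $v_j$ is a $\mathbf B$-torsor over $\mathbb Z[1/s]$. Its class determines the $\mathbf L(\mathbb Z[1/s])$-orbit of $v_j$. A flat affine group scheme of finite type over $\mathbb Z[1/s]$ has finitely many torsors [GM, Prop. 5.1], so this orbit is fixed.

For $p\mid s$, Step 2 places $v_j$ in a fixed compact subset of $O(\mathbb Q_p)$. The $\mathbf L(\mathbb Z_p)$-orbits are open, so the $\mathbf L(\mathbb Z_p)$-orbit of $v_j$ is fixed too.

After changing $v_0$, we therefore have $v_j=g_jv_0=k_jv_0$ with $g_j\in\mathbf L(\mathbb Q)$ and $k_j\in\mathbf L(\widehat{\mathbb Z})$. The class of $k_j^{-1}g_j$ in $\mathbf B(\widehat{\mathbb Z})\backslash\mathbf B(\mathbb A_f)/\mathbf B(\mathbb Q)$ determines the $\mathbf L(\mathbb Z)$-orbit of $v_j$. This double coset space is finite [Bo1]. ∎

## 3. The structure of the targets

Write $N=\Pi\backslash X$, where $X$ is contractible and $\mathcal G=\operatorname{Isom}X$ is transitive. The dimension of $\mathcal G$ is bounded. So is its number of components. Indeed, a point stabilizer is the group of automorphisms of $\mathfrak g$ preserving the isotropy algebra and the inner product on the quotient, and these groups form a semialgebraic family.

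Write $\mathfrak g=\mathfrak r\rtimes(\mathfrak k\oplus\mathfrak s)$. Here $\mathfrak r$ is the radical, $\mathfrak k$ is compact semisimple, and $\mathfrak s$ is semisimple without compact factors. Then $\mathfrak s$ is fixed. Write $\mathfrak s=\mathfrak s_a\oplus\mathfrak s_t$, where $\mathfrak s_t$ is the kernel of the action on $\mathfrak r$. Put $S=\operatorname{Aut}(\mathfrak s)^0$, let $X_S$ be its symmetric space, and let $p:\mathcal G\to\operatorname{Aut}(\mathfrak s)$ be the natural map.

The group $\Lambda=p(\Pi)$ is a cocompact lattice, and $P=\Pi\cap\ker p$ is cocompact in $\ker p$ ([GS, Lemma 2.1], [Ra, 5.17]). There is an equivariant fibration $X\to X_S$. The fibre $N_P$ of $P\backslash X\to X_S$ is a closed orientable aspherical manifold with fundamental group $P$. Put $h=\dim N_P$.

The group $\Pi$ need not be linear, so we pass to an extension. Let $Z$ be the centre of the universal cover $\widetilde S$. The map $\operatorname{Aut}(\mathfrak s)\to\pi_0\operatorname{Aut}(\mathfrak s)$ splits [Gü]. Hence $\widetilde S\rtimes\pi_0\operatorname{Aut}(\mathfrak s)$ is a covering group of $\operatorname{Aut}(\mathfrak s)$ with kernel $Z$. Let $\widehat\Lambda$ and $\Gamma$ be its pullbacks to $\Lambda$ and $\Pi$. Then
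$$\Gamma/Z=\Pi,\qquad \Gamma/P=\widehat\Lambda .$$

We shall use the following observation twice.

**(E)** *The pullbacks of this covering along all homomorphisms from a given finitely generated group to $\operatorname{Aut}(\mathfrak s)$ form finitely many equivalence classes of extensions by $Z$.*

This follows from path lifting, since the space of homomorphisms has finitely many path components.

**Lemma 3.1.** *The group $P$ is virtually polycyclic. There are a normal subgroup $\Gamma_0\supset Z$ of bounded index in $\Gamma$, centralizing $Z$, a simply connected nilpotent Lie group $U$ of dimension $h$, and a homomorphism $\rho_0:\Gamma_0\to U\rtimes\operatorname{Aut}U$, injective on $P_0=P\cap\Gamma_0$, with the following properties.*

*(a) The Zariski closures of $\rho_0(P_0)$ and $\rho_0(\Gamma_0)$ are $U\rtimes T$ and $U\rtimes D_0$, with $T$ a torus and $D_0$ reductive. The noncompact semisimple part of $\operatorname{Lie}D_0$ is $\Gamma_0$-equivariantly isomorphic to $\mathfrak s_a$.*

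*(b) Let $\mathfrak c$ be the rational Malcev Lie algebra of $[P_0,P_0]$. Then $\mathfrak c_{\mathbb R}\subset\mathfrak u$ and $\mathfrak u/\mathfrak c_{\mathbb R}\cong H_1(P_0;\mathbb R)$. The eigenvalues of $\Gamma_0$ on the $\Gamma$-module $V=\mathfrak c\oplus H_1(P_0;\mathbb Q)$ generate a torsion-free group.*

*(c) Let $\delta=(\delta_i)$ consist of the determinants of the irreducible $\overline{\mathbb Q}\Gamma_0$-constituents of $(\mathbb Q\oplus V)^{\otimes n}$. Then $\Delta=\delta(\Gamma_0)$ is free abelian, and $\Delta_P=\delta(P_0)$ has finite index in it. Every homomorphism $\Gamma_0\to\Delta\to\mathbb Z$ is a regular function of $\rho_0$.*

*Proof. Construction.* We use the semisimple splitting of Malcev and Auslander [Au]. Put $\mathfrak l=\mathfrak k\oplus\mathfrak s$. Let $\mathfrak n$ be the nilradical, and let $\mathfrak e$ be a Cartan subalgebra of the centralizer of $\mathfrak l$ in $\mathfrak r$. Then $\mathfrak r=\mathfrak e+\mathfrak n$.

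Define a linear map $\vartheta:\mathfrak r\to\operatorname{Der}\mathfrak r$ to be zero on $\mathfrak n$ and the semisimple part of $\operatorname{ad}$ on $\mathfrak e$. Its image $\mathfrak t$ is abelian and commutes with $\mathfrak l$. The space $\mathfrak u_1=\{x-\vartheta(x)\}$ is a nilpotent ideal, and
$$\mathfrak r\rtimes(\mathfrak t\oplus\mathfrak l)=\mathfrak u_1\rtimes(\mathfrak t\oplus\mathfrak l).$$
So the universal cover $\widetilde{\mathcal G}$ of $\mathcal G^0$ maps onto a Zariski dense subgroup of $U_1\rtimes D$, with $D\subset\operatorname{Aut}U_1$ connected and reductive. Its radical acts simply transitively on $U_1$. By density, its centre acts by central translations fixed by $D$.

Write $D(\mathbb R)^0=A\times CS_a$. Here $A$ is central and split, $C$ is compact, and $S_a$ has Lie algebra $\mathfrak s_a$ and commutes with $C$. Let $a(g)$ be the $A$-component of $g$. By the formula for $\mathfrak u_1$, $\log a(g)$ is a linear function of the logarithm of the $U_1$-component of $g$.

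Let $q:\widetilde{\mathcal G}\to\widetilde S$ be the projection. The map $(g,\zeta)\mapsto(\bar g,q(g)\zeta)$ sends $\widetilde{\mathcal G}\times Z$ onto $\widehat{\mathcal G}=\mathcal G^0\times_S\widetilde S$, with central kernel $Z_1$. Let $\widetilde{\mathcal G}\times Z$ act on $U_1\times(Z\otimes\mathbb R)$, with $Z$ translating the second factor.

The preimage of $\mathcal G^0\cap\ker p$ is $\{(g,q(g)^{-1}):q(g)\in Z\}$, and it acts properly and cocompactly. Hence $Z_1$ acts as a lattice in a central, $D$-fixed vector subgroup. Let $U$ be the quotient by that subgroup. We obtain $\rho_0:\widehat{\mathcal G}\to U\rtimes D$, under which $\mathcal G^0\cap\ker p$ acts properly and cocompactly on $U$.

*Properties (a) and (b).* The torsion-free group $P^\circ=P\cap\mathcal G^0$ acts freely, properly and cocompactly on $U$. So $\dim U=h$. Being a discrete amenable linear group, $P^\circ$ is virtually polycyclic, by the theorems of Tits and Mostow.

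The linear parts of $P^\circ$ lie virtually in $AC$. So the identity component of its Zariski closure is an extension of a torus by a subgroup $U'\subset U$. A maximal torus fixes a point of $U$, and a finite index subgroup of $P^\circ$ acts properly on the contractible $U'$-orbit of that point. Thus $\dim U'\ge h$, and $U'=U$.

Let $P_1\subset P^\circ$ have finite index and connected Zariski closure. Then $[P_1,P_1]$ is a lattice in the commutator subgroup $U_c\subset U$ of that closure. The map $H_1(P_1;\mathbb R)\to U/U_c$ is onto by density, and is an isomorphism by comparing ranks.

Choose a characteristic series of $P$ with finite or free abelian factors. By the previous paragraph, its free abelian factors together have the same real composition factors as $\mathfrak u$, under $\Gamma\cap\widehat{\mathcal G}$. Let $\Gamma_0$ be the subgroup of $\Gamma\cap\widehat{\mathcal G}$ acting trivially on these factors modulo 3. Its eigenvalues are units congruent to 1 modulo 3, so they generate a torsion-free group. In particular, all subgroups of $\rho_0(\Gamma_0)$ have connected Zariski closure. This proves (b) and the statement about $P_0$ in (a).

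By Borel density, $\operatorname{Lie}D_0$ projects onto $\mathfrak s_a$. It is therefore the sum of $\mathfrak s_a$ and a subalgebra of $\operatorname{Lie}(AC)$. This proves (a).

*Property (c).* Each constituent is a $D_0$-submodule of an $A$-weight space in a tensor power of $\mathfrak u_{\mathbb C}$. Since $C$ is compact and $S_a\subset D_0$ is semisimple, $\log|\delta_i(\gamma)|$ is a linear function of $\log a(\gamma)$.

The $\delta_i$ take unit values and are permuted by the Galois group. By Dirichlet's unit theorem and (b), $\log|\cdot|$ embeds $\Delta$ discretely in a real vector space. This gives the first and last assertions of (c).

Finally, $\widehat{\mathcal G}=(\mathcal G^0\cap\ker p)\rtimes\widetilde S$, and $a$ is trivial on $\widetilde S$. So $a(P_0)$ is cocompact in $a(\widehat{\mathcal G})$. Hence $\Delta_P$ and $\Delta$ have the same rank. ∎

## 4. The base and the fibre

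The index of $f_*\pi_1M$ in $\Pi$ divides $d$. After attaching $d$ circles to $M$, we may assume that $f$ is onto on fundamental groups. Covolumes are normalized by the Killing form.

**Lemma 4.1.** *Let $\mathfrak s'$ be a $\Lambda$-invariant ideal of $\mathfrak s$ such that the image $\Lambda'$ of $\Lambda$ in $\operatorname{Aut}(\mathfrak s')$ is discrete. Then the covolume and the isomorphism type of $\Lambda'$ are fixed.*

*Proof.* We first show that any discrete projection $\Lambda_1$ of $\Pi^\circ=\Pi\cap\mathcal G^0$ to a direct factor $S_1$ of $S$ has fixed covolume. Pass to a fixed finite cover of $M$ and transfer $\alpha$, so that $\Pi=\Pi^\circ$. Thicken $M$ to a smooth manifold with boundary.

For $\varphi:\pi_1M\to S_1$, let $E_\varphi$ be the associated flat principal bundle. Its Maurer–Cartan form induces $H^*(\mathfrak s_1)\to H^*(E_\varphi;\mathbb R)$. This map is constant along smooth paths of homomorphisms, because its derivative factors through $H^{*-1}(\mathfrak s_1;\mathfrak s_1^*)=0$. This is the classical rigidity of secondary classes [Fu, Ch. 3]. So the group of periods on $E_\varphi$ of the volume class $\omega$ is one of finitely many subgroups of $\mathbb R$.

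For the homomorphism induced by $f$, the class $\omega$ is pulled back from $\Lambda_1\backslash S_1$. Its periods thus lie in $\operatorname{covol}(\Lambda_1)\mathbb Z$.

They are not all zero. The map $H^*(\mathfrak s_1)\to H^*(\mathfrak g)$ is injective by the Levi splitting. The map $H^*(\mathfrak g)\to H^*(\Pi\backslash\mathcal G^0;\mathbb R)$ is injective by Poincaré duality for the unimodular algebra $\mathfrak g$. Let $E$ be the pullback to $M$ of the principal bundle $\Pi\backslash\mathcal G^0\to N$. A homology class of $E$ maps to $d[\Pi\backslash\mathcal G^0]$, so $\omega$ is nonzero on $E$. Since $E$ maps to $E_\varphi$, it is nonzero there.

Therefore $\operatorname{covol}(\Lambda_1)=v/k$, with $v$ fixed and $k$ a positive integer. The Kazhdan–Margulis theorem bounds $k$.

Now decompose $\mathfrak s'=\bigoplus\mathfrak s_i$ so that $\Pi^\circ$ projects to an irreducible lattice in each factor. The stabilizer of $\mathfrak s_i$ in $\Lambda'$ projects to a lattice $\Lambda_i\subset\operatorname{Aut}(\mathfrak s_i)$ of fixed covolume. There are finitely many isomorphism types of irreducible lattices with a given covolume. For $\mathfrak{sl}_2(\mathbb R)$ this follows from Gauss–Bonnet, for $\mathfrak{sl}_2(\mathbb C)$ from [DM], and otherwise from the theorems of Wang and Borel [Wa, Bo2]; see also [Ge].

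Finally, $\Lambda'$ embeds in a product of wreath products of the $\Lambda_i$ with symmetric groups. The index is bounded, by comparing covolumes. ∎

The next lemma plays the role of the Thurston norm estimate in [WZ]. Let $M_\Lambda$ be the cover of $M$ with deck group $\Lambda$. It maps to $P\backslash X\simeq N_P$. Let $b=\dim X_S$, and let $c\in H^b_c(P\backslash X)=H^b(N;\mathbb Z\Lambda)$ be dual to the fibre $N_P$.

**Lemma 4.2.** *The class $f^*c\cap\alpha\in H_h(M_\Lambda;\mathbb Z)$ is supported on a subcomplex $M_1$ with a bounded number of simplices.*

*Proof.* Write $X_S=\prod X_i$ with $X_i$ irreducible, and put $b_i=\dim X_i$. Each $X_i$ has an equivariant straightening of simplices, compatible with faces, for which straight $b_i$-simplices have uniformly bounded volume. In rank one use geodesic simplices [IY]. For $SL_3(\mathbb R)/SO(3)$ use convex simplices of positive definite matrices [Bu]. In the other cases use barycentric simplices [LS].

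Order the vertices of $M$, and choose $(\Lambda\cap S)$-equivariant maps $M_\Lambda\to X_i$ that are straight on the $b_i$-skeleton. For generic $y_i\in X_i$, let $c_{y_i}$ assign to each $b_i$-simplex its local degree at $y_i$. The simplicial cup product $c_y=c_{y_1}\cup c_{y_2}\cup\cdots$ has finite support. It represents $\pm f^*c$, since any two equivariant maps $M_\Lambda\to X_S$ are properly homotopic.

By the area formula, $\int_{X_S}|c_y(\sigma)|\,dy$ is uniformly bounded over all $b$-simplices $\sigma$. Sum over the boundedly many orbits of simplices. This bounds the integral of $\|c_y\|_1$ over a fundamental domain of $\Lambda\cap S$. That domain has fixed volume, so $\|c_y\|_1$ is bounded for some $y$. Cap this $c_y$ with the lift of a fixed simplicial cycle representing $\alpha$. ∎

**Proposition 4.3.** *There are a fixed finitely generated group $G$, fixed normal subgroups $Z$ and $G_P$, and epimorphisms $f:G\to\Gamma$ which are the identity on $Z$ and satisfy $f(G_P)=P$. With $K=\ker f$, there is a 1-cocycle $t:G\to K^{\rm ab}$ such that*
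$$t(k)=d[k]\ \ (k\in K),\qquad t(Z)=0,\qquad t(G_P)\subset\operatorname{im}(K\cap G_P).$$

*Proof.* The fundamental groups of the components of $M_1$ are generated by edge loops of bounded length. So their normal closure $\pi_P$ in $\pi=\pi_1M$ is fixed. Its image lies in $P$, with index dividing $d$, because $f_*(f^*c\cap\alpha)=\pm d[N_P]$. Attach $d$ more circles to $M$ and add them to $\pi_P$, so that $f(\pi_P)=P$.

For a $\Pi$-module $A$, define $f_!:H^1(M;A)\to H^1(N;A)$ by
$$f_!z\cap[N]=f_*(z\cap\alpha).$$
This map is natural in $A$, and $f_!f^*=d$.

Suppose that $A$ is a $\Lambda$-module and $z$ vanishes on $\pi_P$. Then, in $H_{h-1}(N_P;A)$,
$$(f_!z)|_{N_P}\cap[N_P]=\pm f_*\bigl(z\cap(f^*c\cap\alpha)\bigr)=0,$$
since $z$ vanishes on $M_1$. Poincaré duality on $N_P$ gives
$$(f_!z)|_P=0.\tag{2}$$

Put $K=\ker(\pi\to\Pi)$, and write $I_\pi$ for the augmentation ideal. There is a standard exact sequence
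$$0\to K^{\rm ab}\to\mathbb Z\Pi\otimes_\pi I_\pi\to I_\Pi\to0.$$
Let $u(g)=1\otimes(g-1)$. Choose a cocycle $\theta$ representing $f_![u]$. As $f_!f^*=d$, we may change $\theta$ by a coboundary so that it projects to $\gamma\mapsto d(\gamma-1)$. Then $t=du-\theta\circ f$ takes values in $K^{\rm ab}$, and $t(k)=d[k]$.

Map this sequence to the corresponding one for $\pi/\pi_P\to\Lambda$, whose kernel is $K/(K\cap\pi_P)$. By (2), the image of $t$ vanishes on $\pi_P$. So $t(\pi_P)\subset\operatorname{im}(K\cap\pi_P)$.

Finally, let $G$ be the pullback of $\widehat\Lambda$ to $\pi$, let $G_P$ be the canonical lift of $\pi_P$, and pull $t$ back to $G$. The triple $(G,Z,G_P)$ is fixed, by (E) applied to $\pi/\pi_P$. ∎

## 5. A ring attached to the target

The preimage $G_0$ of $\Gamma_0$ is fixed, and so is $\Phi=G/G_0$. Put $G_1=G_P\cap G_0$, so that $f(G_1)=P_0$. Let $\tau$ be the character of the $\Gamma$-module $\mathbb Q[\Phi]\otimes(\mathbb Q\oplus V)^{\otimes n}$. Let $I\subset\mathbb Z\Gamma$ be the annihilator of its composition factors.

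The group $U\rtimes\operatorname{Aut}U$ acts faithfully on the enveloping algebra of $\mathfrak u$ modulo the $(n+1)$st power of its augmentation ideal. Compose with $\rho_0$ and induce to $\Gamma$. The resulting representation has bounded dimension, and $I$ kills its composition factors by Lemma 3.1(b). Fix $m>n$ exceeding this dimension, and set
$$\mathcal A=(\mathbb Z\Gamma/I^m)/\text{torsion},\qquad \rho:\Gamma\to\mathcal A^\times .$$

The ring $\mathbb Z\Gamma/I$ is a free abelian group of bounded rank, and $\Gamma$ has a bounded number of generators. So the ideal $I$ has a bounded number of generators, and $\mathcal A$ is free abelian of bounded rank. The image $J$ of $I\otimes\mathbb Q$ in $\mathcal A_{\mathbb Q}$ satisfies $J^m=0$. It is the kernel of the bilinear form $\tau(ab)$.

By construction, the matrix coefficients of $\rho_0$ are linear functions of $\rho$. These include all homomorphisms $P_0\to\mathbb R$, by Lemma 3.1(b). Also $\mathcal A$ maps onto $\mathbb Z[\Phi]$, and so $\rho$ is injective on $P$.

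### Transferring deformations

Consider any sequence of integral representations $r$ of $\Gamma$, of bounded rank. Take $R$ as in §2 containing the entries of $rf(g)$ for $g\in G$. We enlarge $R$ whenever finitely many further integer data are introduced.

A $j$-derivation gives a homomorphism $x_j+\varepsilon\partial:R\to\mathbb Z[\varepsilon]$, where $\varepsilon^2=0$. Denote its effect by a subscript $\varepsilon$. A saturated sublattice is recorded by a basis and an integral projection, so it deforms to a free direct summand.

We obtain a representation $r_\varepsilon(g)=(1+\varepsilon z(g))\,r(fg)$ of $G$, where $z$ is a cocycle. The cocycle $z-\frac1d\,z|_K\circ t$ vanishes on $K$. It therefore defines a representation $s$ of $\Gamma$ itself over $\mathbb Q[\varepsilon]$. If $k\in K$ represents $t(g)$, then
$$s(fg)=r_\varepsilon(g)-\tfrac1d\bigl(r_\varepsilon(kg)-r_\varepsilon(g)\bigr).\tag{3}$$
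This construction respects direct sums.

Let $B$ be one of $G$, $G_0$, $G_1$, $[G_1,G_1]$. For $g\in B$ we can choose $k\in K\cap B$. In the last case this follows from the cocycle identity. The bracket in (3) is a multiple of $\varepsilon$, so Taylor's formula gives:

**(T)** *A polynomial over $\mathbb Q[\varepsilon]$ that vanishes on $r_\varepsilon(B)$ also vanishes on $s(f(B))$.*

In particular, suppose a polynomial identity with coefficients in $R$ holds on $rf(B)$ for almost all $j$. Then it holds over $R$, hence for $r_\varepsilon$, and hence for $s$. Identities in several variables are treated one variable at a time.

**Lemma 5.1.** *Choose any bases of the rings $\mathcal A$, and take $R$ sufficiently large. For almost all $j$ and every $j$-derivation, there is an algebra isomorphism*
$$1+\varepsilon\xi:\mathcal A_{\mathbb Q}[\varepsilon]\to\mathcal A_\varepsilon\otimes\mathbb Q$$
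*sending $\rho(\gamma)$ to $s(\gamma)$, with $d\xi\in\operatorname{End}_{\mathbb Z}\mathcal A$.*

*Proof.* Apply the construction to the sum of the regular representation on $\mathcal A$, lattices in the two summands of $V$, and $\mathbb Z[\Phi]$. The last summand is constant, so it is not deformed. We claim that $V$ is deformed trivially.

Identify $\mathfrak c$ with the span of $\log\rho([P_0,P_0])$ in $\mathcal A_{\mathbb Q}$. By (T), for $\gamma\in[P_0,P_0]$ the element $s(\gamma)$ is unipotent and $\log s(\gamma)\in\mathfrak c_\varepsilon$. Also by (T), the deformed action on $\mathfrak c_\varepsilon$ is conjugation by $s$. By Malcev's theorem, $\log\rho(\gamma)\mapsto\log s(\gamma)$ extends to a linear map $\mathfrak c\to\mathfrak c_\varepsilon$. It is a $\Gamma$-equivariant section of reduction modulo $\varepsilon$.

Next choose an integral linear map $\eta:\mathcal A\to H_1(P_0)/\text{torsion}$ such that $\eta\rho|_{P_0}$ is a nonzero multiple of the natural map. This is possible because homomorphisms $P_0\to\mathbb R$ are linear in $\rho$. Additivity and $\Gamma$-equivariance of $\eta\rho|_{P_0}$ are polynomial identities. By (T), $\eta_\varepsilon s|_{P_0}$ is an equivariant homomorphism to the deformed module. After rescaling, it gives an equivariant section for $H_1(P_0;\mathbb Q)$. This proves the claim.

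Consequently $\tau_\varepsilon(s(\gamma))=\tau(\gamma)$ for all $\gamma$. Extend $s$ linearly. For $a\in I$ and $b\in\mathbb Q\Gamma$ we get $\tau_\varepsilon(s(a)s(b))=0$. The $s(b)$ span $\mathcal A_\varepsilon\otimes\mathbb Q$ over $\mathbb Q[\varepsilon]$.

The kernel of the form $\tau_\varepsilon(ab)$ is $J_\varepsilon$: it contains $J_\varepsilon$, and the form on the quotient is nondegenerate modulo $\varepsilon$. Hence $s(I)\subset J_\varepsilon$, and so $s(I^m)=0$.

Thus $s$ factors through $\mathcal A_{\mathbb Q}$ and has the form $1+\varepsilon\xi$. By (3), $d\xi$ is integral on $\rho(\Gamma)$, which spans $\mathcal A$ over $\mathbb Z$. ∎

For an integer $e\ge1$, consider the following data:

- the structure constants of $\mathcal A$;
- the elements $\rho(\zeta)$, for fixed generators $\zeta$ of $Z$;
- primitive Plücker vectors of the three lattices of integer polynomials of degree at most $e$ on $\mathcal A$ that vanish on $\rho(\Gamma)$, $\rho(\Gamma_0)$ and $\rho(P_0)$, respectively.

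The map $1+\varepsilon\xi$ carries the first two items to their deformations; for the second, use $t(Z)=0$. By (T), it carries each Plücker vector to its deformation times a scalar $1+\varepsilon c$. Since $d\xi$ is integral and the vector is primitive, $dc\in\mathbb Z$. Lemma 2.1, with $\mathbf L=GL(\mathcal A)\times GL_1^3$, gives:

**(F)** *For each $e$, these data are fixed, after a suitable choice of bases.*

**Lemma 5.2.** *The groups $\Delta$ and $\Delta_P$ are fixed. There is a fixed subgroup $Q\subset H_1(G_0)$ such that $\delta f|_Q$ is fixed and, for almost all $j$,*
$$d[g]-[k]\in Q\quad\text{whenever $g\in G_0$ and $k$ represents $t(g)$.}$$

*Proof.* By (F) with $e=1$, we may take $\mathcal A$ and the rational span $\mathcal A_0$ of $\rho(\Gamma_0)$ to be fixed. The $\delta_i$ are the determinants of the simple modules of $\mathcal A_0\otimes\overline{\mathbb Q}$. Their values are therefore units in a fixed number field.

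So the points $y_j=\delta f_j$ lie in a fixed finitely generated subgroup of the diagonalizable group $\operatorname{Hom}(H_1(G_0),\prod_i\mathbb G_m)$. Let $Y_0$ be the smallest closed subvariety containing almost all $y_j$. It is irreducible. By Laurent's theorem [La], an irreducible subvariety of a torus in which the points of a finitely generated group are dense is a coset of a subtorus. Thus $Y_0$ is such a coset.

Let $Q$ consist of those $a\in H_1(G_0)$ for which $y\mapsto y(a)$ is constant on $Y_0$. Since $Y_0$ is a coset, it suffices that the differential of this map vanish at one point.

In the present bases, $\xi$ is a derivation of $\mathcal A_{\mathbb Q}$ preserving $\mathcal A_0$. It induces an inner derivation of the semisimple quotient of $\mathcal A_0$. Hence $\delta(s(\gamma))=\delta(\gamma)$. By (3), this says that
$$\partial\log y(d[g]-[k])=0.$$
By generic smoothness, the $j$-derivations span $T_{y_j}Y_0$ for almost all $j$. Thus $d[g]-[k]\in Q$.

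Since $y_j(d[g]-[k])=\delta(fg)^d$, we have $\Delta^d\subset y_j(Q)\subset\Delta$. The middle group is fixed, so $\Delta$ is fixed. For $\Delta_P$, use the intersection of $Q$ with the image of $G_1$. ∎

Fix an isomorphism $\iota:\Delta\to\mathbb Z^q$. Put $\ell=\iota\delta$ on $\Gamma_0$, and $\ell=0$ on the other cosets. The coordinates of $\ell$ are matrix coefficients of representations induced from two-step unipotent representations of $\Gamma_0$. These are killed by $I^2$. So $\ell$ extends to a linear map $\mathcal A\to\mathbb Z^q$.

Let $\mathbf H$ and $\mathbf P$ be the Zariski closures of $\rho(\Gamma)$ and $\rho(P_0)$. By Lemma 3.1(b), $\mathbf P$ is connected and $\mathbf H^0$ is the closure of $\rho(\Gamma_0)$. Also $\mathbf H/\mathbf H^0=\Phi$.

**Proposition 5.3.** *In suitable bases, $(\mathcal A,\mathbf H,\mathbf P,\ell,\rho|_Z)$ is fixed.*

*Proof.* For $g\in G_0$, formula (3) and Lemma 5.2 give
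$$\ell_\varepsilon(s(fg))=\ell(fg)+\tfrac{\varepsilon}{d}\,\partial\bigl(\iota y(d[g]-[k])\bigr)=\ell(fg).$$
On the other cosets, both $\ell_\varepsilon s$ and $\ell$ vanish. So $\ell$ can be added to the data in (F).

It remains to show that $\mathbf H$ and $\mathbf P$ have bounded degree, for then they are cut out by polynomials of some fixed degree $e$. Over $\mathbb C$, each of $\mathbf H^0$ and $\mathbf P$ is the product of two subgroups: the subgroup generated by its unipotent elements, and the connected centre of a Levi factor. The first is a product of a bounded number of unipotent one-parameter subgroups [Bo3, 2.2].

The second acts by scalars on each irreducible $\mathbf H^0$-constituent of $\mathcal A$. For $\mathbf P$ this holds because $\mathbf P$ is connected, solvable and normal. Its image under $\delta$ is the Zariski closure of $\Delta$, respectively $\Delta_P$. It is therefore conjugate to a fixed diagonal torus.

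Thus both groups are images of fixed varieties under maps of bounded degree. Finally, $\mathbf H$ is a union of $|\Phi|$ translates of $\mathbf H^0$. ∎

## 6. Proof of Theorem A

We now recover $\Gamma$. Write $\mathbf H(\mathbb Z)=\mathbf H(\mathbb Q)\cap\mathcal A^\times$. A subscript $u$ denotes the unipotent radical.

**Step 1. Splitting the unipotent radical.** The map $\rho_0$ extends to a real algebraic epimorphism $\mathbf H^0\to U\rtimes D_0$. By Lemma 3.1(b) it induces $\mathbf H^0/\mathbf H_u\cong D_0$. It maps $\mathbf P_u$ onto $U$. Moreover
$$\dim\mathbf P_u\le\dim\mathfrak c+b_1(P_0)=h,$$
so $\mathbf P_u\cong U$.

We obtain a real $\mathbf H^0$-equivariant projection $\operatorname{Lie}\mathbf H_u\to\operatorname{Lie}\mathbf P_u$. Its kernel lies in $\ker\ell$, by Lemma 3.1(c). These are affine conditions defined over $\mathbb Q$, so there is a rational projection with the same properties. Average it over $\Phi$, which preserves $\ker\ell$ because it permutes the $\delta_i$. The kernel gives a fixed normal $\mathbb Q$-subgroup $\mathbf W$ of $\mathbf H$ with
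$$\mathbf H_u=\mathbf P_u\times\mathbf W,\qquad \ell(\mathbf W)=0.$$

Put $\mathbf F=\mathbf P_u\cap\ker\ell$ and $F=P_0\cap\ker\delta$. Elements of $F$ act on each constituent by a root of unity, which must be 1 by Lemma 3.1(b). Hence $F=P\cap\rho^{-1}(\mathbf F)$. Both the Hirsch length of $F$ and $\dim\mathbf F$ equal $h-q$. So $F$ has finite index in $\mathbf F(\mathbb Z)$.

**Step 2. The base.** The noncompact semisimple quotient of $\operatorname{Lie}\mathbf H(\mathbb R)$ is $\Gamma_0$-equivariantly isomorphic to $\mathfrak s_a$. The isomorphism is $\Gamma$-equivariant, since the image of $\Gamma_0$ has trivial centralizer in $\operatorname{Aut}(\mathfrak s_a)$. By the theorem of Borel and Harish-Chandra, $\mathbf H(\mathbb Z)$ acts on this quotient through a fixed lattice $\Lambda^\sharp$.

Thus $\Lambda$ has discrete projection to $\operatorname{Aut}(\mathfrak s_a)$. It follows that $\Lambda$ meets $\operatorname{Aut}(\mathfrak s_t)$ in a lattice. The projection $\Lambda_t$ to that factor normalizes this lattice, so it is discrete too.

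By Lemma 4.1, $\Lambda_t$ is fixed and $\Lambda$ has bounded index in $\Lambda^\sharp\times\Lambda_t$. Using (E), the diagram $Z\to\widehat\Lambda\to\Lambda^\sharp$ is fixed.

**Step 3. The image modulo $\mathbf{FW}$.** Let $\Theta$, $\Omega$ and $\Omega_0$ be the images of $\mathbf H(\mathbb Z)$, $\Gamma$ and $\Gamma_0$ in $\mathbf H/\mathbf{FW}$. On the part $\Theta^0$ of $\Theta$ in the identity component, define
$$\kappa(x)=(\text{image of $x$ in }\Lambda^\sharp,\ \delta(x),\ \ell(x)).$$
This homomorphism has finite kernel. Indeed, the common kernel of $\delta$ and $\ell$ in $\mathbf H^0/\mathbf{FW}$ has semisimple identity component, so $\ker\kappa$ is discrete in a compact group.

The group $\kappa(\Omega_0)$ lies in $\Lambda^\sharp\times\operatorname{graph}(\iota)$. It contains $1\times\operatorname{graph}(\iota|_{\Delta_P})$, and it projects to a subgroup of bounded index in $\Lambda^\sharp$. So it has bounded index, and $\Omega_0$ is fixed.

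The last two coordinates of $\kappa$ take values in a finitely generated abelian group. Hence $N_\Theta(\Omega_0)/\Omega_0$ is virtually polycyclic, and has finitely many conjugacy classes of finite subgroups. After conjugating $\rho$ by an element of $\mathbf H(\mathbb Z)$, we may therefore assume that $\Omega$ is fixed.

The map $\rho|_Z$ is still fixed, since $\mathbf H^0$ centralizes $\rho(Z)$. Step 2 applies equally to the conjugated map.

**Step 4. A fixed overgroup.** Regard $\Gamma$ as a subgroup of $\mathbf H(\mathbb Z)\times\widehat\Lambda$. Put $F^+=\mathbf F(\mathbb Z)\times1$ and $\Gamma^+=\Gamma F^+$.

Let $\overline H$ be the image of $\mathbf H(\mathbb Z)$ in $\mathbf H/\mathbf W$. Let $\Gamma'$ consist of the pairs $(x,\lambda)\in\overline H\times\widehat\Lambda$ such that $x$ maps into $\Omega$, and $x$ and $\lambda$ have the same image in $\Lambda^\sharp$. This is a fixed group. Since $\mathbf P\cap\mathbf W=1$, the group $\Gamma^+$ embeds in $\Gamma'$, and $Z$ has fixed image.

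The index $[\Gamma':\Gamma^+]$ is bounded, because:

- $\Gamma^+$ maps onto $\widehat\Lambda$;
- the image of $P_0$ has index at most $|\Phi|\,|\ker\kappa|\,[\Delta:\Delta_P]$ in $\ker(\Omega\to\Lambda^\sharp)$;
- $F^+$ has fixed finite index in the arithmetic group $\overline H\cap\mathbf F$.

In particular $\Gamma'$ is finitely generated. So $\Gamma^+$ is fixed, together with $F^+$, $Z$ and the map to $\mathbf H/\mathbf W$.

**Step 5. The index $[\Gamma^+:\Gamma]=[F^+:F]$ is bounded.** Let $I_+\subset\mathbb Z\Gamma^+$ be the annihilator of $\mathcal A_{\mathbb Q}/J$. This action factors through $\mathbf H/\mathbf W$, so $I_+$ is fixed.

Each $x\in F^+$ lies in $1+I_+$ and has a power in $F$. Modulo $I_+^m$, it is a rational polynomial in that power. Hence $\mathcal A_{\mathbb Q}\to\mathbb Q\Gamma^+/I_+^m$ is onto. It has a left inverse, induced by $\Gamma^+\to\mathcal A^\times$, so it is an isomorphism.

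The kernel of $\mathbb Z\Gamma^+/I_+^m\to\mathcal A$ is thus the torsion subgroup, which has a fixed exponent $e$. Since $\rho(\Gamma)$ spans $\mathcal A$,
$$e\,\mathbb Z\Gamma^+\subset\mathbb Z\Gamma+I_+^m.\tag{4}$$

Let $W$ be the quotient of $H_1(F^+)/\text{torsion}$ by the image of $F$. The rational composition factors of $H_1(F^+)$ occur in $V$, and there are at most $n$ of them. So $I_+^{m-1}W=0$.

The formula $w(x\gamma)=[x]$, for $x\in F^+$ and $\gamma\in\Gamma$, defines a cocycle $\Gamma^+\to W$ vanishing on $\Gamma$. Its linear extension satisfies $w(ab)=a\,w(b)$ for $b\in I_+$, so it vanishes on $I_+^m$. By (4), $eW=0$.

Therefore the image of $F$ has bounded index in $H_1(F^+)$. Taking commutators, the same holds in each lower central quotient of the fixed nilpotent group $F^+$. So $[F^+:F]$ is bounded.

It follows that $(\Gamma,Z)$ is fixed, and so is $\Pi=\Gamma/Z$. The sequence was arbitrary, so only finitely many fundamental groups occur.

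**Step 6. Diffeomorphism types.** For $n\ge5$, the group $\Pi$ determines $N$ up to homeomorphism, because the Borel conjecture holds for torsion-free cocompact lattices in virtually connected Lie groups [BFL]. Each homeomorphism type contains finitely many diffeomorphism types [KS].

For $n\le4$, the group $\Pi$ determines the geometric manifold $N$ up to diffeomorphism. If $\mathfrak s=0$, then $N$ is an infra-solvmanifold [BK], and these are smoothly rigid [Ba].

Otherwise $h\le2$, so the fibres of $X\to X_S$ are flat. Their translations define a principal $\mathbb R^h$-action normalized by $\Pi$. An isomorphism of fundamental groups preserves $P$, the maximal amenable normal subgroup. The induced isomorphism of the lattices $\Lambda$ is realized by an equivariant diffeomorphism of symmetric spaces, by Mostow rigidity and the classification of 2-orbifolds. This lifts to $X$ by uniqueness of the smooth Seifert construction [LR]. ∎

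## 7. Proof of Theorem B

The invariant below is a torsion invariant, in the spirit of those used for Nielsen equivalence by Lustig and Moriah [LM].

**The bundles.** Let $\lambda=(3+\sqrt5)/2$, whose conjugate is $\lambda^{-1}$. Put $\mathcal O=\mathbb Z[\lambda]$ and $L=\mathcal O[e]/(e^3)\cong\mathbb Z^6$. Let $x\in SL(L)$ be the $\mathcal O$-algebra automorphism $e\mapsto\lambda e$. Let $b_j\in SL(L)$ be multiplication by
$$\exp(2e+2\lambda^je^2)=1+2e+(2+2\lambda^j)e^2 .$$
Then $\langle x,b_j\rangle=\exp(A_j)\rtimes\langle x\rangle$, where $A_j=\mathbb Z[x^{\pm1}](2e+2\lambda^je^2)$.

On $\mathcal Oe\oplus\mathcal Oe^2$, the map $x$ has the four distinct eigenvalues $\lambda^{\pm1},\lambda^{\pm2}$. So $A_0$ has finite index. Each $A_j$ has the same index, being the image of $A_0$ under the automorphism $(1,\lambda^j)$. Restrict to an infinite set of indices for which $A_j$ is the same lattice $A$. The pairs $(x,b_j)$ then generate the same group $\Psi$.

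View $\Sigma_2$ as the boundary of a handlebody. Let $E_j$ be the $T^6$-bundle with linear monodromy $\rho_j:\pi_1\Sigma_2\to F_2\to\Psi$ given by $(x,b_j)$. Pinching a handle gives a degree one map to $E_j$ from the bundle over $\Sigma_3$ defined by the triple $(x,b_j,1)$.

These triples are all Nielsen equivalent:
$$(x,b_j,1)\sim(x,b_j,b_i)\sim(x,1,b_i)\sim(x,b_i,1).$$
Automorphisms of $F_3$ are induced by diffeomorphisms of the handlebody. Hence a single bundle over $\Sigma_3$ 1-dominates every $E_j$.

**No three of the $E_j$ have isomorphic fundamental groups.** The subgroup $L$ is the largest abelian normal subgroup of $\pi_1E_j$. An isomorphism $\pi_1E_i\cong\pi_1E_j$ therefore gives $\psi\in\operatorname{Aut}(\pi_1\Sigma_2)$ and $g\in GL(L)$ with $\rho_j\psi=g\rho_ig^{-1}$.

Conjugation by $g$ preserves $\Psi$ and its set $\exp A$ of unipotent elements. It acts by $\pm1$ on the quotient $\mathbb Z$. Among three isomorphic groups, two are related with sign $+1$. We show that in this case $i=j$.

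Conjugation by $g$ now commutes with $x$ on $A\otimes\mathbb R$. It multiplies the $\nu$-eigenline by a scalar $w_\nu$. For $\nu=\lambda^{\pm1}$, the square of a nonzero operator in the $\nu$-eigenline spans the $\nu^2$-eigenline. Thus $w_{\nu^2}=w_\nu^2$.

Let $\varphi:\pi_1\Sigma_2\to\mathbb Z$ be the exponent of $x$, so that $\varphi\psi=\varphi$. Let $\mathbb R_\nu$ be the local system $\nu^\varphi$. Let $c_\nu\in H^1(\Sigma_2;\mathbb R_\nu)$ be pulled back from the cocycle on $F_2$ with values $0$ and $2$ on the two generators. It is nonzero.

The $\nu$-component of $\rho_j$ represents $c_\nu$ for $\nu=\lambda^{\pm1}$, and $\lambda^{\pm j}c_\nu$ for $\nu=\lambda^{\pm2}$. Hence $\psi^*c_\nu=m_\nu c_\nu$, with
$$m_{\lambda^{\pm2}}=m_{\lambda^{\pm1}}^2\,\lambda^{\pm(i-j)}.\tag{5}$$

The space $H^1(\Sigma_2;\mathbb R_\nu)$ is two-dimensional and dual to $H^1(\Sigma_2;\mathbb R_{1/\nu})$. Also $c_\nu\cup c_{1/\nu}=0$, because both classes come from a free group. So $\psi^*$ has determinant $\pm m_\nu/m_{1/\nu}$ on this space.

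On the other hand, $\psi^*$ is an automorphism of the finitely generated module $H^1(\Sigma_2;\mathbb Z[t^{\pm1}])$. Its determinant over $\mathbb Q(t)$ and the inverse of that determinant are integral over the normal ring $\mathbb Z[t^{\pm1}]$. So the determinant is $\pm t^k$ for some $k$.

Over $\mathbb Q[t^{\pm1},(t-1)^{-1}]$ the cohomology is free and concentrated in degree one. It therefore commutes with the specialization $t=\nu$. Thus $|m_\nu/m_{1/\nu}|=\nu^k$ for both $\nu=\lambda$ and $\nu=\lambda^2$. By (5),
$$\lambda^{2k}=\lambda^{2k}\lambda^{2(i-j)},$$
so $i=j$. ∎
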